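\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nt}{\widetilde\nabla}
\newcommand{\bt}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bfseries Curvature of Conformally Flat\\ Contact Metric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.} We study Blair's question of
whether a conformally flat contact metric manifold of dimension at least
five must have constant curvature. Writing the curvature in terms of the
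intrinsic $\Un(n)$-torsion and its derivative under the minimal connection,
we prove that in dimension at least seven every such manifold is Sasakian of
constant curvature one. No global hypothesis is needed. In dimension five we
reach the same conclusion for compact manifolds, so the compact case is
settled in all dimensions from five on.\par}

{\small\tableofcontents}

\section{Introduction}

Every contact form admits many associated Riemannian metrics, but few of
them have simple curvature. Olszak \cite{Olszak} showed that in dimension at
least five an associated metric of constant curvature is Sasakian and has
curvature one. Conformal flatness is a much weaker condition, since it
leaves the whole Ricci tensor free. In dimension three, Blair constructed
conformally flat contact metric manifolds of non-constant curvature. He
asked whether any exist in dimension five or more, see
\cite[Chapter~7]{Blair}. The even-dimensional analogy suggests that they
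might: Catalano et al.\ \cite{CDDHO} found conformally flat, non-K\"ahler,
almost K\"ahler metrics in every even dimension from four on.

The earlier answers known to us all put further conditions on the torsion or
on the Ricci tensor. Okumura \cite{Okumura} treated Sasakian manifolds,
Tanno \cite{Tanno:K} treated K-contact manifolds, and Blair \& Koufogiorgos
\cite{BK} assumed that the Ricci operator commutes with the structure
tensor~$\varphi$. After work of Ghosh, Koufogiorgos \& Sharma \cite{GKS} and
of Gouli-Andreou \& Tsolakidou \cite{GT}, Bang \& Blair \cite{BB} obtained
constant curvature whenever the Reeb field is an eigenvector of the Ricci
operator. This last result is the closest to ours.

Here we remove these conditions. We prove that \emph{a conformally flat
contact metric manifold is Sasakian of constant curvature one if its
dimension is at least seven} (Theorem~\ref{thm:seven}), \emph{or if it is
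compact of dimension five} (Theorem~\ref{thm:five}). We do not settle the
case of non-compact five-manifolds.

Our method is the one that Mart\'\i n Cabrera \& Swann \cite{MCS} used for
almost quaternion-Hermitian manifolds, following Falcitelli, Farinola \&
Salamon \cite{FFS}. For a Riemannian $G$-structure, the part of the
curvature with values in~$\mathfrak g^\perp$ is a linear expression in the
derivative of the intrinsic torsion plus a quadratic expression in the
torsion. One splits this formula under~$G$ and looks for the relations that
the symmetries of the curvature impose. A contact metric structure has
$G=\Un(n)$, and we describe its intrinsic torsion in~\S\ref{sec:torsion}.
The resulting calculus is a variant of Tanno's \cite{Tanno:var}.
In~\S\ref{sec:curvature} we find that, when the Weyl tensor vanishes, some
components of the formula contain no derivatives. These constrain the
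torsion algebraically.

In dimension at least seven, the constraints leave a single normal form for
the torsion at points where the Reeb field is not a Ricci eigenvector.
In~\S\ref{sec:seven} we show that the remaining components exclude it. In
dimension five the constraints are empty. There we use instead that the norm
of one torsion component is constant along the Reeb flow. This allows us,
in~\S\ref{sec:five}, to combine four divergence identities with polynomial
weights into a sum of non-negative terms. The argument is in the tradition
of Sekigawa's integral formula \cite{Sekigawa}. We end with the
classification of the compact examples.

\section{Preliminaries}
\label{sec:preliminaries}

Manifolds are smooth, connected and without boundary. For one-forms we put
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. A \emph{contact
metric structure} on $M^{2n+1}$ consists of a metric~$g$, a unit vector
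field~$\xi$ with dual one-form~$\eta$, and an endomorphism~$\varphi$ such
that
\begin{equation*}
  \varphi^2=-1+\eta\otimes\xi,\qquad d\eta(X,Y)=2g(X,\varphi Y).
\end{equation*}
We always assume $n\geqslant2$. The Levi-Civita connection satisfies
\cite[Chapter~6]{Blair}
\begin{equation}
  \label{eq:nablaxi}
  \nabla\xi=-\varphi-\varphi h,
\end{equation}
where $h=\frac12\mathcal L_\xi\varphi$ is symmetric, anticommutes
with~$\varphi$ and annihilates~$\xi$. In particular, the Reeb field $\xi$ is
geodesic and divergence-free. The structure is \emph{Sasakian} when
$(\nabla_X\varphi)Y=g(X,Y)\xi-\eta(Y)X$.

Extend all tensors complex linearly. Choose a local frame $Z_1,\dots,Z_n$ of
the $i$-eigenbundle of~$\varphi$ with $g(Z_j,\bar Z_k)=\delta_{jk}$, and let
$\theta^j,\bt^j,\eta$ be the coframe dual to $Z_j,\bar Z_j,\xi$. The indices
$j,k,l,m,r$ run from $1$ to~$n$ and are summed when repeated in a tensor
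expression.

Write $e_j=Z_j$, $e_{\bar\jmath}=\bar Z_j$ and $e_0=\xi$, with $\bar0=0$.
Put $\vartheta_\mu=g(\cdot,e_\mu)$ and $\omega_{\mu\rho}=g(\nabla
e_\rho,e_\mu)$, so that $\vartheta_j=\bt^j$. The structure equations are
\begin{equation}
  \label{eq:structure}
  d\vartheta_\mu=-\omega_{\mu\rho}\wedge\vartheta_{\bar\rho},\qquad
  \Omega_{\mu\rho}=d\omega_{\mu\rho}
  +\omega_{\mu\tau}\wedge\omega_{\bar\tau\rho}.
\end{equation}
Since $\dim M\geqslant5$, the metric is (locally) conformally flat exactly
when
\begin{equation}
  \label{eq:flat}
  \Omega_{\mu\rho}=P_\mu\wedge\vartheta_\rho+\vartheta_\mu\wedge P_\rho,
  \qquad P_\mu=P(e_\mu,\cdot),
\end{equation}
where $P$ is the Schouten tensor. In this case $\nabla P$ is totally
symmetric. Constant curvature one corresponds to $P=\frac12g$.

We will use Takagi's normal form: a complex symmetric bilinear form is
diagonal, with non-negative entries, in a suitable unitary basis. Norms of
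complex tensors are defined by summing the squared moduli of all components.

\section{Intrinsic torsion}
\label{sec:torsion}

The forms $\omega_{j\bar k}$ make up the $\mathfrak u(n)$-part of the
Levi-Civita connection and define the \emph{minimal connection}~$\Nt$. We
write $D$ for its covariant exterior derivative. For a $(1,0)$-form~$f$,
\begin{equation*}
  Df_j=df_j+\omega_{j\bar k}f_k
  =\Nt_lf_j\,\theta^l+\Nt_{\bar l}f_j\,\bt^l+\Nt_0f_j\,\eta,
\end{equation*}
and similarly for other tensors. The \emph{intrinsic torsion} is given by
the remaining forms
\begin{equation*}
  \Gamma_{jk}=\omega_{jk},\qquad \Pi_j=\omega_{j0}.
\end{equation*}

\begin{proposition}
  On a contact metric manifold,
  \begin{equation}
    \label{eq:torsion}
    \Pi_j=i\bt^j+A_{jk}\theta^k,\qquad \Gamma_{jk}=N_{ljk}\theta^l,
  \end{equation}
  where $A$ is symmetric and
  \begin{equation}
    \label{eq:cyclic}
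    N_{ljk}=-N_{lkj}=N_{jlk}-N_{klj}.
  \end{equation}
  Moreover, $d\eta=2i\,\bt^j\wedge\theta^j$ and
  \begin{equation}
    \label{eq:Dtheta}
    D\bt^j=-\Gamma_{jk}\wedge\theta^k-\Pi_j\wedge\eta
    =-\tfrac12N_{jlk}\,\theta^l\wedge\theta^k-\Pi_j\wedge\eta.
  \end{equation}
\end{proposition}

\begin{proof}
  The formula for $\Pi_j$ is~\eqref{eq:nablaxi}, with $A_{jk}=-g(\varphi
  hZ_k,Z_j)$. The first equality in~\eqref{eq:Dtheta} is part
  of~\eqref{eq:structure}. Using it, $d^2\eta=0$ says that the three-form
  $\Gamma_{jk}\wedge\theta^j\wedge\theta^k$ is real. Each of its terms has
  at least two factors~$\theta$, and each term of its conjugate has at least
  two factors~$\bt$, so it is zero. Hence $\Gamma_{jk}$ has type $(1,0)$ and
  the cyclic sum of~$N$ vanishes. This is~\eqref{eq:cyclic}, which gives the
  second equality in~\eqref{eq:Dtheta}.
\end{proof}

The tensor $A$ vanishes when $\xi$ is Killing, and $N$ vanishes when the
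almost CR structure is integrable. The structure is Sasakian precisely when
$A=0=N$.

\begin{lemma}
  \label{lem:div}
  If $X_k\theta^k$ is a $(1,0)$-form, then the Riemannian divergence of the
  vector field $X_k\bar Z_k$ is $\Nt_{\bar k}X_k$.
\end{lemma}

\begin{proof}
  The difference between the two is
  $X_k\bigl(\bar\Gamma_{lk}(Z_l)-\bar\Pi_k(\xi)\bigr)$, which is zero
  by~\eqref{eq:torsion}.
\end{proof}

\section{Curvature and intrinsic torsion}
\label{sec:curvature}

From now on $g$ is conformally flat. We split the Schouten tensor into
\begin{gather*}
  P_{00}=P(\xi,\xi),\qquad p_j=P(Z_j,\xi),\\
  B_{jk}=P(Z_j,Z_k)+iA_{jk},\qquad
  S_{jk}=\tfrac12\delta_{jk}-P(Z_j,\bar Z_k),
\end{gather*}
and we put $H_{jk}=A_{jl}\bar A_{lk}$. The matrix $B$ is symmetric, and $S$
and $H$ are Hermitian. The Reeb field is a Ricci eigenvector exactly where
$p=0$.

\begin{proposition}
  \label{prop:main}
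  The intrinsic torsion of a conformally flat contact metric manifold
  satisfies the differential equations
  \begin{gather}
    \label{A1} \Nt_lA_{jk}-\Nt_kA_{jl}=2iN_{jlk},\\
    \label{A2} \Nt_{\bar l}A_{jk}=N_{kjm}\bar A_{ml}+\delta_{jl}p_k,\\
    \label{N1} \Nt_mN_{ljk}-\Nt_lN_{mjk}=A_{jm}A_{kl}-A_{jl}A_{km},\\
    \label{N2} \Nt_{\bar m}N_{ljk}=\delta_{jm}B_{kl}-\delta_{km}B_{jl},\\
    \label{Reeb} \Nt_0A=iA-B,\qquad \Nt_0N=iN,
  \end{gather}
  and the algebraic equations
  \begin{gather}
    \label{SH} S_{jk}=H_{jk}+(P_{00}-\tfrac12)\delta_{jk},\\
    \label{Gram} N_{rjk}\bar N_{rlm}=S_{jl}\delta_{km}+\delta_{jl}S_{km}
    -S_{jm}\delta_{kl}-\delta_{jm}S_{kl},\\
    \label{NA} N_{mjk}\bar A_{ml}=p_j\delta_{kl}-p_k\delta_{jl}.
  \end{gather}
\end{proposition}

\begin{proof}
  By~\eqref{eq:structure}, the part of the curvature with values
  in~$\mathfrak u(n)^\perp$ is
  \begin{equation*}
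    \Omega_{j0}=D\Pi_j+\Gamma_{jk}\wedge\bar\Pi_k,\qquad
    \Omega_{jk}=D\Gamma_{jk}-\Pi_j\wedge\Pi_k.
  \end{equation*}
  Substituting \eqref{eq:torsion} and~\eqref{eq:Dtheta} gives
  \begin{align*}
    \Omega_{j0}&=DA_{jk}\wedge\theta^k-iN_{jlk}\,\theta^l\wedge\theta^k
    +N_{kjm}\bar A_{ml}\,\theta^k\wedge\bt^l\\
    &\qquad-\tfrac12A_{jk}\bar N_{klm}\,\bt^l\wedge\bt^m
    +(\delta_{jl}-H_{jl})\,\bt^l\wedge\eta,\\
    \Omega_{jk}&=DN_{ljk}\wedge\theta^l
    -\tfrac12N_{rjk}\bar N_{rlm}\,\bt^l\wedge\bt^m
    -N_{ljk}\,\bar\Pi_l\wedge\eta-\Pi_j\wedge\Pi_k.
  \end{align*}
  By~\eqref{eq:flat}, these equal $P_j\wedge\eta+\bt^j\wedge P_0$ and
  $P_j\wedge\bt^k+\bt^j\wedge P_k$ respectively, where
  \begin{align*}
    P_j&=(B_{jl}-iA_{jl})\theta^l+(\tfrac12\delta_{jl}-S_{jl})\bt^l
    +p_j\eta,\\
    P_0&=p_l\theta^l+\bar p_l\bt^l+P_{00}\eta.
  \end{align*}
  In $\Omega_{j0}$, the terms of types $\theta\wedge\theta$,
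  $\bt\wedge\theta$, $\theta\wedge\eta$ and $\bt\wedge\eta$ give
  \eqref{A1}, \eqref{A2}, the first equation of~\eqref{Reeb}
  and~\eqref{SH}. In $\Omega_{jk}$, the types $\theta\wedge\theta$,
  $\bt\wedge\theta$, $\theta\wedge\eta$ and $\bt\wedge\bt$ give \eqref{N1},
  \eqref{N2}, the second equation of~\eqref{Reeb} and~\eqref{Gram}. Finally,
  the left side of~\eqref{A2} is symmetric in $j,k$. By~\eqref{eq:cyclic},
  symmetry of the right side is~\eqref{NA}.
\end{proof}

The rest of~\eqref{eq:flat} determines the curvature
$\Theta_{jk}=d\omega_{j\bar k}+\omega_{j\bar l}\wedge\omega_{l\bar k}$ of
the minimal connection. It acts on $(1,0)$-forms by $(\Theta
f)_j=\Theta_{jk}f_k$, and on other tensors as a derivation.

\begin{lemma}
  We have
  \begin{gather}
    \label{Theta}
    \begin{split}
      \Theta_{jk}(Z_l,\bar Z_m)&=S_{jm}\delta_{kl}+\delta_{jm}S_{lk}
      -2\delta_{jm}\delta_{kl}\\
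      &\qquad+N_{ljr}\bar N_{mkr}+A_{jl}\bar A_{km},
    \end{split}\\
    \label{Theta0}
    \Theta_{jk}(\xi,\bar Z_m)=-\delta_{jm}\bar p_k.
  \end{gather}
  Second covariant derivatives satisfy
  \begin{gather}
    \label{comm} [\Nt_l,\Nt_{\bar m}]=\Theta(Z_l,\bar Z_m)
    +2i\delta_{lm}\Nt_0,\\
    \label{comm0} [\Nt_0,\Nt_{\bar m}]=\Theta(\xi,\bar Z_m)
    -\bar A_{lm}\Nt_l-i\Nt_{\bar m}.
  \end{gather}
\end{lemma}

\begin{proof}
  Equations \eqref{eq:structure} and~\eqref{eq:flat} give
  \begin{equation*}
    \Theta_{jk}=P_j\wedge\theta^k+\bt^j\wedge\bar P_k
    -\Gamma_{jr}\wedge\bar\Gamma_{rk}+\Pi_j\wedge\bar\Pi_k,
  \end{equation*}
  and the first two formulas follow on evaluation. For the other two,
  evaluate $D^2=\Theta$ on $(Z_l,\bar Z_m)$ and $(\xi,\bar Z_m)$, using
  \eqref{eq:Dtheta} and $d\eta(Z_l,\bar Z_m)=-2i\delta_{lm}$.
\end{proof}

Both of our theorems are proved by showing that $p=0$. The last step is then
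the theorem of Bang \& Blair, for which the equations above give a short
proof.

\begin{proposition}[Bang \& Blair \cite{BB}]
  \label{prop:p0}
  If $p$ vanishes identically, then $M$ is Sasakian of constant curvature
  one.
\end{proposition}

\begin{proof}
  Suppose $N\ne0$ on an open set. By~\eqref{A1}, we may shrink the set so
  that $A$ has constant rank $\rho\geqslant1$ on it. At a point of this set,
  take $A$ diagonal with decreasing non-negative entries. Then $S$ is
  diagonal, with entries $s_1\geqslant\dots\geqslant s_n$, and \eqref{Gram}
  gives $\sum_l|N_{ljk}|^2=s_j+s_k$ for $j\ne k$.

  By~\eqref{NA}, $N_{ljk}=0$ for $l\leqslant\rho$. Hence $\rho<n$ and
  $s_1>s_n$. By~\eqref{eq:cyclic}, also $N_{ljk}=0$ for $j,k\leqslant\rho$.
  The derivative of a symmetric form of constant rank vanishes on pairs of
  vectors from its kernel. So $\Nt_{\bar k}A_{jl}=0$ for $j,l>\rho$, and
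  \eqref{A2} gives $N_{ljk}=0$ for $k\leqslant\rho<j,l$. Altogether,
  $N_{ljk}=0$ whenever $k\leqslant\rho$. In particular $s_1+s_n=0$, so
  $s_n<0$. Two distinct indices $j,k>\rho$ would give
  $\sum_l|N_{ljk}|^2=2s_n<0$, so there are none. Thus $N=0$ at the point,
  which is a contradiction.

  We now have $N\equiv0$. By \eqref{N2} and~\eqref{N1}, $B=0$ and $A$ has
  rank at most one. If $n\geqslant3$, then \eqref{Gram} gives $S=0$. So $H$
  is scalar, and $A=0$.

  Let $n=2$. Then $\tr S=0$, that is, $|A|^2=1-2P_{00}$. For $X$ orthogonal
  to~$\xi$, the condition $p=0$ gives
  \begin{equation*}
    X(P_{00})=(\nabla_XP)(\xi,\xi)=(\nabla_\xi P)(X,\xi)=0.
  \end{equation*}
  Suppose $A\ne0$ on an open set. Take a frame there with $A_{11}=\alpha>0$
  and the other components zero. Then
  \begin{equation*}
    DA_{11}=d\alpha+2\alpha\omega_{1\bar1},\qquad
    DA_{12}=\alpha\omega_{2\bar1},\qquad DA_{22}=0.
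  \end{equation*}
  We know that $d\alpha$ vanishes on $\ker\eta$, that $\omega_{1\bar1}$ is
  imaginary, and that $\Nt_{\bar l}A=0$ by~\eqref{A2}. Hence
  $\Nt_lA_{11}=0$. Equation~\eqref{A1} now gives $\Nt_lA_{12}=0$, and
  \eqref{Reeb} gives $\Nt_0A_{12}=0$. So $\omega_{2\bar1}=0$, and therefore
  $\Theta_{21}=0$. But \eqref{Theta} gives $\Theta_{21}(Z_1,\bar Z_2)=\tr
  S-2=-2$. Thus $A=0$ for $n=2$ as well.

  The structure is therefore Sasakian. Equations \eqref{SH} and~\eqref{Gram}
  give $S=0$ and $P_{00}=\frac12$, so $P=\frac12g$.
\end{proof}

\section{Dimension at least seven}
\label{sec:seven}

In this section $n\geqslant3$, and the indices $a,b,c$ run from $2$ to~$n$
and are not summed. We begin by solving the algebraic equations of
Proposition~\ref{prop:main}.

\begin{lemma}
  \label{lem:normal}
  Near a point where $p\ne0$, there is a smooth frame in which the only
  non-zero components of the intrinsic torsion tensors $A$ and~$N$ are
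  \begin{equation*}
    A_{11}=\alpha,\qquad A_{aa}=\beta,\qquad N_{a1a}=-N_{aa1}=\nu.
  \end{equation*}
  Here $\beta$ and $\nu$ are positive functions, and $\alpha$ is a complex
  function with
  \begin{equation}
    \label{eq:norms}
    |\alpha|^2=\beta^2+\nu^2.
  \end{equation}
\end{lemma}

\begin{proof}
  Choose $Z_1$ so that $p_1>0$ and $p_a=0$. Let $v_{jk}\in\mathbb C^n$ be
  the vector with components $N_{1jk},\dots,N_{njk}$. Equation~\eqref{NA}
  reads
  \begin{equation}
    \label{eq:Av}
    \bar Av_{1a}=p_1\mathbf e_a,\qquad \bar Av_{ab}=0,
  \end{equation}
  where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis.

  We claim that $v_{ab}=0$. This is clear if $A$ is invertible. Otherwise,
  the image of~$\bar A$ is exactly the span of the~$\mathbf e_a$. Then
  $A_{1j}=0$ and the block $A'=(A_{ab})$ is invertible. By~\eqref{eq:Av},
  $N_{cab}=0$ and $N_{b1a}=p_1(\bar A'^{-1})_{ba}$ is symmetric. So
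  \eqref{eq:cyclic} gives $N_{1ab}=N_{a1b}-N_{b1a}=0$, which proves the
  claim.

  For $a\ne b$, equation~\eqref{Gram} says that the Hermitian product of
  $v_{ab}$ with $v_{1b}$ is~$S_{a1}$. Hence $S_{a1}=0=H_{a1}$. At a given
  point we may thus choose the $Z_a$ so that $H$ and $S$ are diagonal, with
  entries $h_j$ and~$s_j$. For $a\ne b$ we have $s_a+s_b=|v_{ab}|^2=0$, and
  so
  \begin{equation}
    \label{eq:h}
    0<|v_{1a}|^2=s_1+s_a=s_1-s_b=h_1-h_b.
  \end{equation}
  Since $HA=A\bar H$, it follows that $A_{1b}=0$. Also $A_{11}\ne0$, because
  $h_1>0$. By~\eqref{eq:Av}, $A$ is then invertible and
  $|v_{1a}|^2=p_1^2/h_a$. Comparing with~\eqref{eq:h}, we get
  \begin{equation*}
    h_a(h_1-h_b)=p_1^2=h_b(h_1-h_a),
  \end{equation*}
  so the $h_a$ have a common value $\beta^2>0$.

  Thus $A'/\beta$ is symmetric and unitary at each point. It defines a
  smooth real structure on the bundle spanned by the~$Z_a$, and in a real
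  orthonormal frame $A_{ab}=\beta\delta_{ab}$. Equation~\eqref{eq:Av} gives
  the stated form of~$N$ with $\nu=p_1/\beta$, and \eqref{eq:h}
  becomes~\eqref{eq:norms}.
\end{proof}

\begin{theorem}
  \label{thm:seven}
  A conformally flat contact metric manifold of dimension at least seven is
  Sasakian and has constant curvature one.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:p0}, it is enough to exclude an open set carrying
  a frame as in Lemma~\ref{lem:normal}. On such a set write
  $\omega_{1\bar1}=i\psi$, $\omega_{2\bar2}=i\chi$ and
  $\omega_{2\bar1}=\sigma$, so that $\psi$ and $\chi$ are real. Then
  \begin{equation}
    \label{eq:D}
    \begin{aligned}
      DA_{11}&=d\alpha+2i\alpha\psi,&\qquad
      DN_{212}&=d\nu+i\nu(\psi+2\chi),\\
      DA_{22}&=d\beta+2i\beta\chi,& DN_{112}&=-\nu\bar\sigma,\\
      DA_{12}&=\alpha\sigma-\beta\bar\sigma,& DN_{323}&=\nu\sigma.
    \end{aligned}
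  \end{equation}
  Corresponding formulas hold with the indices $2$ and~$3$ exchanged.

  We first determine $B_{11}$ and $B_{22}$. By~\eqref{N2},
  $\Nt_{\bar2}N_{112}=-B_{11}$, so $\nu\sigma(Z_2)=\bar B_{11}$. Hence
  $\Nt_2N_{323}=\bar B_{11}$, and likewise $\Nt_3N_{232}=\bar B_{11}$.
  By~\eqref{N1}, the sum of these two derivatives is~$\beta^2$. Next,
  \eqref{N2} gives $\nu\sigma(\bar Z_2)=\Nt_{\bar2}N_{323}=B_{33}$, while
  \eqref{A2} gives
  \begin{equation*}
    \alpha\,\sigma(\bar Z_2)-\beta\,\overline{\sigma(Z_2)}
    =\Nt_{\bar2}A_{12}=\nu\beta.
  \end{equation*}
  This determines $B_{33}$, and exchanging $2$ and~$3$ gives the same value
  for~$B_{22}$. Using~\eqref{eq:norms}, we have found
  \begin{equation}
    \label{eq:B}
    B_{11}=\nu\sigma(Z_2)=\frac{\beta^2}2,\qquad
    B_{22}=\nu\sigma(\bar Z_2)=\frac{\beta(|\alpha|^2+\nu^2)}{2\alpha}.
  \end{equation}

  Now differentiate along the Reeb field. By \eqref{Reeb} and~\eqref{eq:D},
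  \begin{equation}
    \label{eq:xi}
    \begin{gathered}
      \xi(\nu)=0,\qquad \psi(\xi)+2\chi(\xi)=1,\\
      \xi(\alpha)+2i\alpha\psi(\xi)=i\alpha-B_{11},\qquad
      \xi(\beta)+2i\beta\chi(\xi)=i\beta-B_{22}.
    \end{gathered}
  \end{equation}
  Together with~\eqref{eq:B}, these give
  \begin{equation*}
    \xi(|\alpha|^2)=-\beta^2\re\alpha,\qquad
    \xi(\beta^2)=-\beta^2\Bigl(1+\frac{\nu^2}{|\alpha|^2}\Bigr)\re\alpha.
  \end{equation*}
  The two expressions are equal, by~\eqref{eq:norms} and $\xi(\nu)=0$. So
  $\alpha=it$, where $t$ is a real function with $t^2=\beta^2+\nu^2$. The
  second line of~\eqref{eq:xi} now yields
  \begin{equation*}
    2\psi(\xi)=1+\frac{\beta^2}{2t},\qquad
    2\chi(\xi)=1+\frac{t^2+\nu^2}{2t}.
  \end{equation*}
  Substituting in $\psi(\xi)+2\chi(\xi)=1$, we obtain
  \begin{equation}
    \label{eq:curve}
    \nu^2=-2t-3t^2,\qquad \beta^2=2t+4t^2,\qquad B_{22}=i\beta(1+t).
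  \end{equation}

  Finally, differentiate along~$Z_1$. Equations \eqref{N1} and~\eqref{N2}
  give
  \begin{equation*}
    \Nt_1N_{212}=\Nt_2N_{112}+\alpha\beta=-\bar B_{22}+it\beta,\qquad
    \Nt_{\bar1}N_{212}=B_{22}.
  \end{equation*}
  Equation~\eqref{A2} gives $\Nt_{\bar1}A_{22}=-\nu\bar\alpha=it\nu$. By
  \eqref{A1}, \eqref{eq:B} and~\eqref{eq:curve},
  \begin{equation*}
    \Nt_1A_{22}=\Nt_2A_{12}+2i\nu
    =\frac{i\beta^2(2+3t)}{2\nu}+2i\nu=i\nu(1-2t).
  \end{equation*}
  In each case, add the $Z_1$-derivative to the conjugate of the $\bar
  Z_1$-derivative. The real forms $\psi$ and~$\chi$ in~\eqref{eq:D} cancel,
  leaving
  \begin{equation}
    \label{eq:Z1}
    Z_1(\nu^2)=i\beta\nu t,\qquad Z_1(\beta^2)=i\beta\nu(1-3t).
  \end{equation}
  On the other hand, \eqref{eq:curve} implies
  $(1+4t)\,d(\nu^2)+(1+3t)\,d(\beta^2)=0$. Evaluating on~$Z_1$ gives
  \begin{equation*}
    1+t-5t^2=0.
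  \end{equation*}
  So $t$ is locally constant, and by~\eqref{eq:curve} so is~$\nu$. This
  contradicts~\eqref{eq:Z1}, since $\beta\nu t\ne0$.
\end{proof}

\section{Dimension five}
\label{sec:five}

Let $n=2$, and let $\eps$ be the skew-symmetric matrix with $\eps_{12}=1$.
We write
\begin{equation*}
  N_{ljk}=\nu_l\eps_{jk},\qquad u=|\nu|^2,\qquad w=\det A,\qquad
  q_k=\eps_{kl}\bar\nu_lw.
\end{equation*}
If $K=\Lambda^{2,0}$, then $\nu$ is a $K$-valued $(1,0)$-form and $w$ is a
section of~$K^2$. The function $u$ and the $(1,0)$-form $q$ are globally
defined, and $|q|^2=u|w|^2$.

The algebraic equations \eqref{SH}--\eqref{NA} no longer restrict $A$
and~$\nu$. They only determine $P_{00}$ and
\begin{equation}
  \label{eq:five-alg}
  S_{jk}=H_{jk}+\tfrac12(u-|A|^2)\delta_{jk},\qquad
  p_k=\eps_{kl}\bar A_{lj}\nu_j.
\end{equation}
Note that $|p|^2=\bar\nu_jH_{jk}\nu_k$. Equations \eqref{A1}, \eqref{N1},
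\eqref{N2} and~\eqref{Reeb} give
\begin{equation}
  \label{eq:five}
  \eps_{kl}\Nt_kA_{lj}=2i\nu_j,\quad \eps_{kl}\Nt_k\nu_l=w,\quad
  \Nt_{\bar k}\nu_l=\eps_{kj}B_{jl},\quad \Nt_0\nu=i\nu.
\end{equation}
The last of these shows that
\begin{equation}
  \label{eq:first-integral}
  \xi(u)=0.
\end{equation}
Put $J=\im(B_{jk}\bar A_{jk})$, and let $\partial u$ and $\partial\nu$ be
the tensors with components $\Nt_ku$ and $\Nt_k\nu_l$.

\begin{lemma}
  \label{lem:four}
  On a conformally flat contact metric five-manifold,
  \begin{align}
    \label{d1} \im\Nt_{\bar k}p_k&=J-2u,\\
    \label{d2} \Nt_{\bar k}q_k&=|w|^2+2|p|^2-u|A|^2,\\
    \label{d3} \Nt_{\bar k}\Nt_ku&=|\partial\nu|^2+|B|^2+6u(1-u)
    +2u|A|^2-5|p|^2,\\
    \label{d4} \tfrac12\,\xi\bigl(\xi(|A|^2)\bigr)&=|B|^2-J+|w|^2+|p|^2.
  \end{align}
\end{lemma}

\begin{proof}
  From \eqref{eq:five-alg} and~\eqref{eq:five} we get $\Nt_{\bar
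  k}p_k=-2iu+B_{jk}\bar A_{jk}$, which gives~\eqref{d1}.

  For~\eqref{d2}, put $E=\eps_{kl}\bar\nu_l\Nt_{\bar k}w$.
  By~\eqref{eq:five}, $\Nt_{\bar k}q_k=|w|^2+E$. At a given point choose the
  frame so that $\nu=(\sqrt u,0)$. Then $p=\sqrt u\,(\bar A_{12},-\bar
  A_{11})$, and \eqref{A2} gives
  \begin{equation*}
    \Nt_{\bar2}A_{11}=\sqrt u\,\bar A_{22},\qquad
    \Nt_{\bar2}A_{12}=0,\qquad
    \Nt_{\bar2}A_{22}=-\sqrt u\,\bar A_{11}.
  \end{equation*}
  Therefore
  \begin{equation*}
    E=-\sqrt u\,\Nt_{\bar2}w=u(|A_{11}|^2-|A_{22}|^2)=2|p|^2-u|A|^2.
  \end{equation*}

  For~\eqref{d3}, note that the curvature acts on~$\nu$ by
  $(\Theta\nu)_l=\Theta_{lk}\nu_k+\Theta_{jj}\nu_l$. The traces
  of~\eqref{Theta} are
  \begin{align*}
    \Theta_{lk}(Z_m,\bar Z_m)&=2S_{lk}+H_{lk}+(u-2)\delta_{lk},\\
    \Theta_{mk}(Z_l,\bar Z_m)&=2S_{lk}+H_{lk}+(u-4)\delta_{lk}
    +\nu_l\bar\nu_k,\\
    \Theta_{jj}(Z_l,\bar Z_k)&=2S_{lk}+H_{lk}-2\delta_{lk}
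    +2\nu_l\bar\nu_k.
  \end{align*}
  Using \eqref{comm}, \eqref{eq:five-alg} and $\Nt_0\nu=i\nu$, we obtain
  \begin{align*}
    c_1&:=\bar\nu_l[\Nt_k,\Nt_{\bar k}]\nu_l=6u^2-10u+3|p|^2,\\
    c_2&:=\bar\nu_l[\Nt_l,\Nt_{\bar k}]\nu_k=6u^2-8u-2u|A|^2+6|p|^2.
  \end{align*}
  By~\eqref{eq:five}, $\Nt_k\nu_l=\Nt_l\nu_k+\eps_{kl}w$ and $\Nt_{\bar
  k}\nu_k=0$. Hence
  \begin{equation*}
    \bar\nu_l\Nt_{\bar k}\Nt_k\nu_l=E-c_2,\qquad
    \bar\nu_l\Nt_k\Nt_{\bar k}\nu_l=E-c_2+c_1.
  \end{equation*}
  Both quantities are real, so
  \begin{equation*}
    \Nt_{\bar k}\Nt_ku=|\partial\nu|^2+|B|^2+2E-2c_2+c_1,
  \end{equation*}
  and this is~\eqref{d3}.

  For~\eqref{d4}, apply \eqref{comm0} and~\eqref{Theta0} to~$\nu$. Since
  $\Nt_0\nu=i\nu$, we find
  \begin{equation*}
    \Nt_0\Nt_{\bar k}\nu_l=-\bar A_{mk}\Nt_m\nu_l
    -\delta_{kl}\bar p_j\nu_j-\bar p_k\nu_l.
  \end{equation*}
  Contract this with $\eps_{kj}\bar A_{jl}$. We have
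  $B_{jl}=\eps_{kj}\Nt_{\bar k}\nu_l$ and $\bar A\eps\bar A=\bar w\eps$, so
  the result is
  \begin{equation*}
    (\Nt_0B_{jl})\bar A_{jl}=-|w|^2-|p|^2.
  \end{equation*}
  By~\eqref{Reeb}, $\frac12\xi(|A|^2)=-\re(B_{jl}\bar A_{jl})$.
  Differentiating once more along~$\xi$ gives~\eqref{d4}.
\end{proof}

None of the four right-hand sides has a sign. However, by
\eqref{eq:first-integral}, the left side of~\eqref{d4} remains a divergence
when it is multiplied by any function of~$u$. For the other three, a weight
introduces terms in $\partial u$, and these can be collected into squares.

\begin{proposition}
  \label{prop:sos}
  Define
  \begin{align*}
    X_k&=(1+u)\Nt_ku-3i(1-u^2)p_k+(1-4u)q_k,\\
    F&=\tfrac12(3+13u+12u^2)\,\xi(|A|^2),\\
    Q&=(4+14u+12u^2)|B|^2-u(13+15u)J+u(1+6u)|A|^2.
  \end{align*}
  Then
  \begin{equation}
    \label{eq:sos}
    \begin{split}
      \re\Nt_{\bar k}X_k+\xi(F)&=Q+(1+u)|\partial\nu|^2
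      +(4-7u+12u^2)|w|^2\\
      &\qquad+\tfrac34|\partial u+4iup|^2+\tfrac14|\partial u-8q|^2.
    \end{split}
  \end{equation}
  Each of the five terms on the right is non-negative, and $Q>0$ wherever
  $p\ne0$.
\end{proposition}

\begin{proof}
  Multiply \eqref{d1}, \eqref{d2}, \eqref{d3} and~\eqref{d4} by
  \begin{equation*}
    3(1-u^2),\qquad 1-4u,\qquad 1+u,\qquad 3+13u+12u^2
  \end{equation*}
  respectively, and add. The terms that depend on~$u$ alone cancel, and the
  right-hand sides sum to
  \begin{equation*}
    Q+(1+u)|\partial\nu|^2+12u^2|p|^2+(4+9u+12u^2)|w|^2.
  \end{equation*}
  To obtain the left side of~\eqref{eq:sos} we must add the derivatives of
  the weights. By~\eqref{eq:first-integral}, only those in~$X_k$ contribute,
  and they give
  \begin{equation*}
    |\partial u|^2+6u\re(ip_k\Nt_{\bar k}u)-4\re(q_k\Nt_{\bar k}u).
  \end{equation*}
  Since $|q|^2=u|w|^2$, completing the squares proves~\eqref{eq:sos}.

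  The polynomial $4-7u+12u^2$ has negative discriminant, so it is positive.
  For~$Q$, use $|J|\leqslant|A||B|$ and
  \begin{equation*}
    4u(1+6u)(4+14u+12u^2)-u^2(13+15u)^2=u(16-17u-6u^2+63u^3).
  \end{equation*}
  The cubic factor is at least~$6$ for $0\leqslant u\leqslant\frac12$. For
  $u\geqslant\frac12$ it is at least $16-17u+25u^2$, which is positive.
  Hence $Q\geqslant0$, with strict inequality where $u>0$ and $A\ne0$.
  By~\eqref{eq:five-alg}, both conditions hold where $p\ne0$.
\end{proof}

\begin{theorem}
  \label{thm:five}
  A compact conformally flat contact metric five-manifold is Sasakian and
  has constant curvature one.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:div}, and because $\xi$ is divergence-free, the left
  side of~\eqref{eq:sos} is the divergence of $\re(X_k\bar Z_k)+F\xi$. Its
  integral is zero, so $Q$ vanishes identically. Thus $p=0$, and
  Proposition~\ref{prop:p0} applies.
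\end{proof}

\begin{corollary}
  For $n\geqslant2$, the compact conformally flat contact metric manifolds
  of dimension $2n+1$ are exactly the quotients of the standard Sasakian
  sphere $S^{2n+1}\subset\mathbb C^{n+1}$ by finite subgroups of $\Un(n+1)$
  acting freely. For $n\geqslant3$ these are also the only complete
  examples.
\end{corollary}

\begin{proof}
  Such quotients are clearly examples. Conversely, by Theorems
  \ref{thm:seven} and~\ref{thm:five}, the universal cover is the unit sphere
  and $\xi$ lifts to a Killing field of length one. This field is $x\mapsto
  Ix$ for a matrix~$I$ that is both skew-symmetric and orthogonal, so $I$ is
  a complex structure on~$\mathbb R^{2n+2}$. Deck transformations are
  orthogonal and commute with~$I$.
\end{proof}

\begin{remark}
  Blair's question remains open for non-compact five-manifolds. The argument
  of~\S\ref{sec:seven} needs two distinct indices other than~$1$, both for
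  the normal form and for~\eqref{eq:B}. Compactness enters
  Theorem~\ref{thm:five} only when \eqref{eq:sos} is integrated. So any
  five-dimensional example of non-constant curvature would carry a vector
  field, canonically determined by the structure, whose divergence is
  non-negative and not identically zero.
\end{remark}

\end{document}
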